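\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-similar solutions and long-time behaviour for coagulation-fragmentation equations with shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coagulation-fragmentation equations with a kernel of homogeneity $\gamma<1$ and breakage rate $x^{-\alpha}$, $\alpha>1-\gamma$, so that mass is lost to dust. We construct self-similar solutions whose mass decays like $t^{-m}$, $m=1-(1-\gamma)/\alpha$. For the constant kernel such solutions were proposed by Krapivsky as a description of the long-time behaviour. We show that this decay is instead a threshold phenomenon. A solution with rapidly decaying data keeps a positive mass for ever, or decays at exactly the self-similar rate, or decays faster than any power. The first case is generic, and all three occur on every ray of initial data. The Brownian and free molecular kernels and all distributions of fragments are covered.

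The profile is obtained from a fixed point argument for a regularized problem. The central estimate is a universal bound for solutions that lose all their mass. It follows from two families of test functions for the dual operator and an iteration over scales.
\end{abstract}

\section{Introduction}

\subsection{Coagulation, shattering and self-similarity}

The density $f(x,t)$ of clusters of size $x>0$ that merge in pairs and break up spontaneously is governed by
\begin{equation}\label{eq:CF}
\begin{split}
\partial_t f(x)={}&\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,\dd y-f(x)\int_0^\infty K(x,y)f(y)\,\dd y\\
&-x^{-\alpha}f(x)+\int_x^\infty y^{-\alpha-1}B\Big(\frac xy\Big)f(y)\,\dd y .
\end{split}
\end{equation}
Here $K$ is the coagulation kernel, homogeneous of degree $\gamma$, and $B$ describes the fragments, with $\int_0^1rB(r)\,\dd r=1$. We refer to \cite{BLL} for the general theory and for applications.

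The long-time behaviour of \eqref{eq:CF} has been studied mainly for $\alpha\le0$. Stationary solutions were constructed in \cite{EMR,LauStat}, and convergence to equilibrium for perturbations of constant rates was proved in \cite{BT}. Self-similar solutions with small constant mass exist for certain kernels with $-\alpha=\gamma-1>0$ \cite{LvR,LauSS}. For $\alpha>0$ small clusters break ever faster and mass disappears at $x=0$. This effect is called shattering \cite{Fil,MZ}, and for $K=0$ the resulting decay is well understood \cite{Haas}. With coagulation we are not aware of any rigorous result on the long-time behaviour. Krapivsky \cite{Kra} considered $K=B=2$ and $\alpha>1$. Assuming that solutions approach a scaling form, he derived an equation for the profile and predicted that the mass decays like $t^{-1+1/\alpha}$ and the number of clusters like $t^{-1}$. It remained open whether the profile equation has a solution and whether solutions of \eqref{eq:CF} obey these laws. We answer both questions, for a general class of kernels.

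It is convenient to work with the mass distribution $\nu_t(\dd x)=xf(x,t)\,\dd x$. Let $R$ be a random variable with law $rB(r)\,\dd r$; in fact we allow any law on $(0,1)$. Writing $\pr\psi\nu=\int\psi\,\dd\nu$, we can express \eqref{eq:CF} as
\begin{equation}\label{eq:weak}
\pr\psi{\nu_t}-\pr\psi{\nu_s}=\int_s^t\pr{\G_{\nu_\tau}\psi}{\nu_\tau}\,\dd\tau ,\qquad \G_\nu=\F+\C_\nu .
\end{equation}
The dual operator $\G_\nu$ generates the motion of a tagged unit of mass. Its two parts are
\[
\F\psi(x)=x^{-\alpha}\,\E\big[\psi(Rx)-\psi(x)\big],\qquad
\C_\nu\psi(x)=\int c_\psi(x,y)\,\nu(\dd y),
\]
where $c_\psi(x,y)=K(x,y)\big(\psi(x+y)-\psi(x)\big)/y$. We put $M_q(\nu)=\pr{x^q}\nu$ and $M_q(t)=M_q(\nu_t)$. Thus $M:=M_0$ is the mass and $M_{-1}$ is the number of clusters.

A solution that is invariant under the scaling of \eqref{eq:CF} has the form
\begin{equation}\label{eq:ss}
\pr\psi{\nu_t}=t^{-m}\pr{\psi(t^{1/\alpha}\,\cdot\,)}\Phi,\qquad m=1-\frac{1-\gamma}\alpha ,
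\end{equation}
and its profile $\Phi$ satisfies
\begin{equation}\label{eq:profile}
\Big\langle m\psi-\frac1\alpha x\psi'+\G_\Phi\psi,\Phi\Big\rangle=0 .
\end{equation}

\subsection{Assumptions on the rates and main results}

Throughout, $K$ is continuous and symmetric on $(0,\infty)^2$, homogeneous of degree $\gamma$, and
\begin{equation}\label{eq:K}
K_1(xy)^{\gamma/2}\le K(x,y)\le K_2(x+y)^b(x\wedge y)^{-a},\qquad a\ge0,\quad b<1,\quad\gamma=b-a,
\end{equation}
with $K_1,K_2>0$. Examples are the constant kernel, the kernels $x^ry^s+x^sy^r$ with $r\le s<1$ and $r+s<1$, the Brownian kernel ($a=b=1/3$) and the free molecular kernel ($a=1/2$, $b=2/3$). We assume $\alpha>1-\gamma$, which is exactly the range in which the mass of \eqref{eq:ss} decays. Then $0<m<1$. We set
\[
\rho=\alpha+\gamma-1=\alpha m>0,\qquad \omega=\alpha-a=\rho+1-b>\rho .
\]

Let $\T$ be the set of bounded functions $\psi$ on $(0,\infty)$ that vanish near $0$ and for which $u\mapsto\psi(e^u)$ is Lipschitz. For $\psi\in\T$ we have $|\psi(x+y)-\psi(x)|\le C_\psi\,y/(x+y)$. Hence
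\begin{equation}\label{eq:cpsi}
|c_\psi(x,y)|\le C_\psi(x+y)^{b-1}(x\wedge y)^{-a},
\end{equation}
and $c_\psi$ vanishes when $x+y$ is small.

\begin{definition}
A \emph{solution} is a family $(\nu_t)_{t\ge0}$ of finite non-negative measures on $(0,\infty)$ such that $M$ is locally bounded and $M_{-a}$ is locally integrable on $[0,\infty)$, and such that for all $\psi\in\T$ the map $t\mapsto\pr\psi{\nu_t}$ is continuous and \eqref{eq:weak} holds. A measure is \emph{rapidly decaying} if $M_q<\infty$ for all $q\ge0$.
\end{definition}

Every finite measure is the initial value of a solution (Lemma~\ref{L:compact}). Uniqueness of solutions is neither claimed nor used.

A comparison of rates, as in \cite{VZ}, indicates what to expect. If mass $M$ sits at sizes of order $x$, coagulation acts at rate $Mx^{\gamma-1}$ and fragmentation at rate $x^{-\alpha}$. The ratio $Mx^\rho$ increases with $x$, so a balance of the two effects should be unstable. Our results are the following.

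\begin{theorem}\label{T:profile}
There is a measure $\Phi\ne0$, with $M_q(\Phi)<\infty$ for all $q>-\alpha$, such that \eqref{eq:ss} is a solution on $[t_0,\infty)$ for every $t_0>0$. If $B=2$, then
\begin{equation}\label{eq:origin}
\Phi((0,\ell])\sim\frac{2m}\alpha M(\Phi)\,\ell^\alpha\qquad\text{as }\ell\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:three}
A solution with rapidly decaying initial value has exactly one of the following properties.
\begin{itemize}
\item[\textup{(I)}] $M_\infty:=\lim_{t\to\infty}M(t)>0$.
\item[\textup{(II)}] For each $q\ge0$ there are $c,C>0$ such that
\[
c\,t^{q/\alpha-m}\le M_q(t)\le C\,t^{q/\alpha-m}\qquad\text{for }t\ge1.
\]
For $-\alpha<q<0$ the same bounds hold for $t^{-1}\int_t^{2t}M_q(s)\,\dd s$.
\item[\textup{(III)}] $M(t)=O(t^{-k})$ as $t\to\infty$ for every $k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:which}
\begin{itemize}
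\item[\textup{(a)}] The finite measures from which all solutions satisfy \textup{(I)} form an open and dense set for the total variation norm.
\item[\textup{(b)}] Let $\mu\neq0$ be rapidly decaying. All solutions starting from $\lambda\mu$ satisfy \textup{(III)} if $\lambda>0$ is small and \textup{(I)} if $\lambda$ is large. For some intermediate $\lambda$ there is a solution starting from $\lambda\mu$ that satisfies \textup{(II)}.
\item[\textup{(c)}] If $K=2$ and \textup{(I)} holds, then the image of $\nu_t$ under $x\mapsto x/t$ converges weakly to $M_\infty^{-1}xe^{-x/M_\infty}\,\dd x$.
\end{itemize}
\end{theorem}

\begin{remark}
For $K=B=2$, Theorem~\ref{T:profile} provides the profile sought in \cite{Kra}, and \eqref{eq:origin} is the integrated form of the small-size law found there. Case (II) contains the two predicted decay laws. By Theorem~\ref{T:which} these laws fail for generic data, and also for small and for large multiples of any compactly supported datum. The generic solution follows the scaling of pure coagulation, with a reduced mass. The situation resembles the threshold behaviour of the semilinear heat equation \cite{HW,Kav}. We do not prove that $\Phi$ or the value of $\lambda$ in (b) is unique, nor that solutions of type (II) converge to a profile.
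\end{remark}

\subsection{Strategy of the proof}

Section~\ref{S:bound} shows that every solution with $M_\infty=0$ satisfies $M(t)\le C_*t^{-m}$, where $C_*$ does not depend on the data. A first family of test functions limits the time that mass can spend at small sizes. A second family shows that too much mass at large sizes moves on from scale to scale and is never lost. Deriving lower bounds on the mass from test functions for the dual operator and an iteration over scales is a technique used for pure coagulation in \cite{NTV}. The quadratic estimate behind each of our steps is of the kind used to prove gelation \cite{EMP}.

In Section~\ref{S:profile} we construct $\Phi$. Profiles of coagulation equations are usually found as fixed points in a convex set that is invariant under the rescaled flow \cite{EMR,NTV}. Here the mass is an unstable direction, so we treat it as a separate unknown in an interval $[0,\bar A]$. At the upper end of the interval we permit an artificial source. The bound of Section~\ref{S:bound} then shows that this source vanishes. Adding a source in this way is familiar from superlinear elliptic problems \cite{FLN}.

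Theorems~\ref{T:three} and~\ref{T:which} are proved in Section~\ref{S:long}. Moment estimates and a compactness result are collected in the appendix. Unless stated otherwise, constants depend only on $K$, $\alpha$, the law of $R$ and their indices.

\section{A universal bound on the mass}\label{S:bound}

The aim of this section is the following result, which requires no moments of the data.

\begin{proposition}\label{P:bound}
There is a constant $C_*$ such that every solution with $M_\infty=0$ satisfies $M(t)\le C_*t^{-m}$ for all $t>0$.
\end{proposition}

\subsection{Small clusters}

For $\ell>0$ define
\[
\psi_\ell(x)=\min\{x/\ell,1\}^\omega,\qquad N_\ell(\nu)=\int_{(0,\ell]}x^{-a}\,\nu(\dd x).
\]
By Lemma~\ref{L:power} the function $\psi_\ell$ may be used in \eqref{eq:weak}.

\begin{lemma}\label{L:pointwise}
There are $\vartheta>1$ and $c_1,C_1>0$ such that for all $\ell>0$ and all finite $\nu\ge0$
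\[
\pr{\F\psi_\ell}\nu\le-c_1\ell^{-\omega}N_{\vartheta\ell}(\nu),\qquad
\pr{\C_\nu\psi_\ell}\nu\le C_1\ell^{\rho-\omega}M(\nu)N_\ell(\nu).
\]
\end{lemma}

\begin{proof}
Choose $\vartheta>1$ such that $\vartheta R<1$ with positive probability. We have $\F\psi_\ell(x)=-\ell^{-\alpha}w(x/\ell)$ with $w\ge0$. For $z\le1$ we find $w(z)=(1-\E R^\omega)z^{-a}$. For $1\le z\le\vartheta$ we find $w(z)\ge\vartheta^{-\alpha}\,\E(1-(\vartheta R)^\omega)_+>0$. So $w(z)\ge c_1z^{-a}$ on $(0,\vartheta]$, which gives the first inequality. The second is \eqref{eq:A2} with $q=\omega$.
\end{proof}

\begin{lemma}\label{L:small}
The mass of a solution is non-increasing. For each $\Lambda>0$ there is $C_\Lambda$ such that
\begin{equation}\label{eq:small}
\int_s^\infty N_\ell(\nu_t)\,\dd t\le C_\Lambda\ell^\omega M(s)\qquad\text{whenever }\ell^\rho M(s)\le\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_0=c_1/(2C_1)$. If $\ell^\rho\sup_{[0,T]}M\le\Lambda_0$, then $\pr{\psi_\ell}{\nu_t}$ is non-increasing on $[0,T]$ by Lemma~\ref{L:pointwise}. Letting $\ell\to0$ shows that $M$ is non-increasing.

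Now put $J(\ell)=\int_s^TN_\ell(\nu_t)\,\dd t$, which is finite. Since $0\le\psi_\ell\le1$, Lemma~\ref{L:pointwise} and \eqref{eq:weak} yield
\begin{equation}\label{eq:J}
c_1J(\vartheta\ell)\le\ell^\omega M(s)+C_1\ell^\rho M(s)J(\ell).
\end{equation}
If $\ell^\rho M(s)\le\Lambda_0$, the last term can be absorbed, and $J(\ell)\le2c_1^{-1}\ell^\omega M(s)$. Any $\ell$ with $\ell^\rho M(s)\le\Lambda$ is reached from this range by applying \eqref{eq:J} a number of times that depends only on $\Lambda$. Finally let $T\to\infty$.
\end{proof}

\subsection{Large clusters and the iteration over scales}

Let $p=\max\{1,1-\gamma\}$ and define
\[
\varphi_L(x)=\big(1-(L/x)^p\big)_+,\quad Y(t,L)=\pr{\varphi_L}{\nu_t},\quad\Delta(t,L)=Y(t,L)-Y(t,2L).
\]
Then $\varphi_L\in\T$, and
\begin{equation}\label{eq:Ytail}
\tfrac12\nu_t([2L,\infty))\le Y(t,L)\le\nu_t([L,\infty)).
\end{equation}

\begin{lemma}\label{L:Y}
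There is $c_2>0$ such that for every $L>0$ and almost every $t$
\begin{equation}\label{eq:Y}
\partial_tY(t,L)\ge-L^{-\alpha}Y(t,L)+c_2L^{\gamma-1}\Delta(t,L)^2 .
\end{equation}
\end{lemma}

\begin{proof}
First, $\F\varphi_L\ge-x^{-\alpha}\varphi_L\ge-L^{-\alpha}\varphi_L$. Next, $c_{\varphi_L}\ge0$ because $\varphi_L$ is non-decreasing. For $x,y\ge L$ we compute
\[
c_{\varphi_L}(x,y)+c_{\varphi_L}(y,x)=\frac{K(x,y)}{xy}L^p\big(x^{1-p}+y^{1-p}-(x+y)^{1-p}\big).
\]
As $p\ge1$, the bracket is at least $(x\wedge y)^{1-p}\ge(xy)^{(1-p)/2}$. By \eqref{eq:K} and $p\ge1-\gamma$ the whole expression is therefore at least
\[
K_1L^{\gamma-1}\Big(\frac{L^2}{xy}\Big)^{(1+p-\gamma)/2}\ge K_1L^{\gamma-1}\Big(\frac Lx\Big)^p\Big(\frac Ly\Big)^p .
\]
Since $0\le\varphi_L-\varphi_{2L}\le2^p(L/x)^p\mathbf 1_{\{x\ge L\}}$, the claim follows with $c_2=2^{-1-2p}K_1$.
\end{proof}

\begin{lemma}\label{L:iterate}
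There is $C_0$ such that for all $t\ge s\ge0$ and $L>0$
\[
\sqrt{Y(t,L)}\ge\sqrt{Y(s,L)}-C_0L^{-\rho/2}.
\]
\end{lemma}

\begin{proof}
Put $d=(2/c_2)^{1/2}$, $C_0=d/(1-2^{-\rho/2})$ and $L_n=2^nL$. We may assume that $\eta:=\sqrt{Y(s,L)}-C_0L^{-\rho/2}$ is positive. We construct times $s=t_0\le t_1\le\dots$ such that
\begin{equation}\label{eq:induct}
\sqrt{Y(t_n,L_n)}\ge\eta+C_0L_n^{-\rho/2}.
\end{equation}
This holds for $n=0$. Given $t_n$, let $t_{n+1}$ be the first time $t\ge t_n$ at which
\[
\Delta(t,L_n)\le d\,L_n^{-\rho/2}\sqrt{Y(t,L_n)} .
\]
On $[t_n,t_{n+1})$ the opposite inequality holds, so \eqref{eq:Y} gives $\partial_tY(\cdot,L_n)\ge L_n^{-\alpha}Y(\cdot,L_n)$. Hence $Y(\cdot,L_n)$ increases there. Since $Y\le M$ is bounded, $t_{n+1}$ is finite. Using $\sqrt{Y-\Delta}\ge\sqrt Y-\Delta/\sqrt Y$ at time $t_{n+1}$, we obtain
\[
\sqrt{Y(t_{n+1},L_{n+1})}\ge\sqrt{Y(t_n,L_n)}-dL_n^{-\rho/2}.
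\]
This is \eqref{eq:induct} for $n+1$.

We have shown that $Y(t,L)\ge Y(t,L_n)\ge\eta^2$ on $[t_n,t_{n+1}]$. By Dini's theorem $Y(\cdot,L_n)\to0$ uniformly on bounded intervals. Thus $t_n\to\infty$, and the lemma follows.
\end{proof}

\begin{corollary}\label{C:criterion}
We have $M_\infty=0$ if and only if
\begin{equation}\label{eq:tail}
Y(t,L)\le C_0^2L^{-\rho}\qquad\text{for all }t\ge0,\ L>0 .
\end{equation}
If $M_\infty>0$, then for every sufficiently large $L$ there is a time at which \eqref{eq:tail} fails.
\end{corollary}

\begin{proof}
If $M_\infty=0$, let $t\to\infty$ in Lemma~\ref{L:iterate}. Conversely, let $M_\infty>0$ and $L>0$. By \eqref{eq:small} the function $t\mapsto\nu_t((0,2L])$ is integrable on $(0,\infty)$. So it is smaller than $M_\infty/2$ at some time, and at that time $Y(t,L)\ge M_\infty/4$ by \eqref{eq:Ytail}.
\end{proof}

\subsection{Decay of the mass}

\begin{proof}[Proof of Proposition~\ref{P:bound}]
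Let $s\ge0$ and $u>0$ satisfy $M(s)\le u$. Define $\ell$ by $\ell^\rho u=\Lambda:=2^{3+\rho}C_0^2$. By \eqref{eq:Ytail} and \eqref{eq:tail} we have $\nu_t([\ell,\infty))\le u/4$ for all $t$. As long as $M(t)>u/2$ it follows that $N_\ell(\nu_t)\ge\ell^{-a}u/4$. By \eqref{eq:small} this can last at most for a time $4C_\Lambda\ell^\alpha$. Since $\ell^\alpha=(\Lambda/u)^{1/m}$, there is a constant $C_2$ with
\[
M\big(s+C_2u^{-1/m}\big)\le u/2 .
\]
We may assume $M(0)>0$. Set $u_j=2^{-j}M(0)$, $t_0=0$ and $t_{j+1}=t_j+C_2u_j^{-1/m}$. Then $M(t_j)\le u_j$, and summing a geometric series gives $t_{j+1}\le C_3u_j^{-1/m}$. For $t_j<t\le t_{j+1}$ we conclude that $M(t)\le u_j\le(C_3/t)^m$.
\end{proof}

\begin{remark}\label{R:source}
We need one extension. Suppose that \eqref{eq:weak} has an additional term $\int_s^t\pr\psi{Q_\tau}\,\dd\tau$ on the right, with measures $Q_\tau\ge0$. Suppose also that $M$ decreases to $0$ and that $\int_s^\infty M(Q_\tau)\,\dd\tau\le\Sigma M(s)$ for all $s$. Apart from the monotonicity of $M$, the equation entered the proof only through \eqref{eq:J} and \eqref{eq:Y}. In \eqref{eq:J} the term $\ell^\omega M(s)$ is now multiplied by $1+\Sigma$, and \eqref{eq:Y} remains true. So Proposition~\ref{P:bound} holds with a constant $C_*(\Sigma)$.
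\end{remark}

\section{Existence of a self-similar profile}\label{S:profile}

In this section we prove Theorem~\ref{T:profile}. We fix a number $\bar A>0$, to be chosen at the end. The main step is the following statement.

\begin{proposition}\label{P:source}
There are a probability measure $\pi$ on $(0,\infty)$ and numbers $A\in(0,\bar A]$, $\sigma\in[0,\sigma_0]$ with $\sigma(\bar A-A)=0$ such that
\begin{equation}\label{eq:source}
\Big\langle m\psi-\frac1\alpha x\psi'+\G_{A\pi}\psi,\pi\Big\rangle+\sigma\psi(1)=0\qquad\text{for all }\psi\in\T\cap C^1 .
\end{equation}
The constant $\sigma_0$ does not depend on $\bar A$. Moreover, $\pi$ is rapidly decaying and $N_\ell(\pi)=O(\ell^\omega)$ as $\ell\to0$.
\end{proposition}

\subsection{The regularized problem}\label{S:reg}

For $0<\delta<1/4$ let $I_\delta=[\delta,1/\delta]$. Choose continuous functions $\chi,\zeta$ with values in $[0,1]$ such that
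\[
\chi=0\text{ on }(0,\delta],\quad\chi=1\text{ on }[2\delta,\infty),\quad
\zeta=1\text{ on }(0,\tfrac1{2\delta}],\quad\zeta=0\text{ on }[\tfrac1\delta,\infty).
\]
For a measure $\nu$ on $I_\delta$ and $\psi\in C(I_\delta)$ we define
\[
\G^\delta_\nu\psi(x)=x^{-\alpha}\,\E\big[(\chi\psi)(Rx)-\psi(x)\big]+\int\zeta(x+y)c_\psi(x,y)\,\nu(\dd y).
\]
This is a jump operator on $I_\delta$ with bounded rates, in which small fragments are removed. Note that
\begin{equation}\label{eq:compare}
\G_\nu^\delta\psi\le\G_\nu\psi\quad\text{on }I_\delta\qquad\text{if $\psi\ge0$ is non-decreasing on }(0,\infty).
\end{equation}

Let $\mathcal P$ be the set of probability measures on $I_\delta$, with the weak topology. For $(\pi,A)\in\mathcal P\times[0,\bar A]$ we replace the drift in \eqref{eq:profile} by small jumps and put
\[
\mathcal L\psi(x)=\G^\delta_{A\pi}\psi(x)+\frac{(\chi\psi)((1-\delta)x)-\psi(x)}{\alpha\delta},\qquad\kappa=-\pr{\mathcal L1}\pi\ge0 .
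\]
The number $\kappa$ is the rate at which mass is lost, and we want it to equal $m$. Take $h>0$ smaller than the inverse of the largest total jump rate of $\mathcal L$, uniformly in $(\pi,A)$. Define $(\pi',A')$ by
\begin{align*}
\pr\psi{\pi'}&=\pr{\psi+h\mathcal L\psi+h(\kappa\wedge m)\psi}\pi+h(\kappa-m)_+\psi(1),\\
A'&=\min\{(A+\kappa-m)_+,\bar A\}.
\end{align*}
By the choice of $h$ the measure $\pi'$ is non-negative, and $\psi=1$ shows that it has mass one. The map $(\pi,A)\mapsto(\pi',A')$ is continuous on the compact convex set $\mathcal P\times[0,\bar A]$. By the Schauder--Tikhonov theorem it has a fixed point $(\pi_\delta,A_\delta)$. With $\sigma_\delta=(\kappa-m)_+$ this means that
\begin{equation}\label{eq:fixed}
\pr{\mathcal L\psi+(\kappa\wedge m)\psi}{\pi_\delta}+\sigma_\delta\psi(1)=0\qquad\text{for all }\psi\in C(I_\delta),
\end{equation}
that $A_\delta=\bar A$ if $\kappa>m$, and that $A_\delta=0$ if $\kappa<m$.

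\subsection{Passing to the limit $\delta\to0$}

\begin{proof}[Proof of Proposition~\ref{P:source}]
We use three test functions in \eqref{eq:fixed}.

First take $\psi=\varphi_{1/2}$, for which $\chi\psi=\psi$ and $\psi(1)\ge1/2$. The coagulation term is non-negative. The fragmentation term is at least $-2^\alpha$. Since $0\le x\psi'\le p$, the drift term is at least $-2p/\alpha$. Hence
\[
\sigma_\delta\le\sigma_0:=2^{\alpha+1}+4p/\alpha .
\]

Next take $\psi=x^q$ with $q\ge\omega$. If $\delta$ is small, depending on $q$, the drift term is at most $-\frac{q+\rho}{2\alpha}x^q$. From \eqref{eq:compare}, \eqref{eq:A3} and $m=\rho/\alpha$ we get
\begin{equation}\label{eq:statmom}
\frac{q-\rho}{2\alpha}M_q(\pi_\delta)\le\sigma_\delta+C_qA_\delta\,M_{-a}(\pi_\delta)\,M_{q+b-1}(\pi_\delta).
\end{equation}
If $\kappa<m$, the right-hand side vanishes, which is absurd. So $\kappa\wedge m=m$ for small $\delta$.

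Finally take $\psi=\psi_\ell$ with $C_1\ell^\rho\bar A\le c_1/2$. The drift term is non-positive, so \eqref{eq:compare} and Lemma~\ref{L:pointwise} give
\begin{equation}\label{eq:statsmall}
N_\ell(\pi_\delta)\le2c_1^{-1}(m+\sigma_0)\,\ell^\omega .
\end{equation}

By \eqref{eq:statsmall} the moments $M_{-a}(\pi_\delta)$ are bounded. Since $0<q+b-1<q$, H\"older's inequality and \eqref{eq:statmom} then bound every $M_q(\pi_\delta)$ as $\delta\to0$. Along a subsequence $(\pi_\delta,A_\delta,\sigma_\delta)$ therefore converges to some $(\pi,A,\sigma)$, where $\pi$ is a probability measure on $(0,\infty)$ with the stated bounds. The relation $\sigma_\delta(\bar A-A_\delta)=0$ passes to the limit.

Let $\psi\in\T\cap C^1$. Then $\chi\psi=\psi$ for small $\delta$, and the discrete drift converges boundedly and locally uniformly to $-x\psi'/\alpha$. In the coagulation term, \eqref{eq:cpsi} and \eqref{eq:statsmall} show that the region $x\wedge y\le\ell$ contributes $O(\ell^\omega)$ and that the cut-off $\zeta$ causes an error $O(\delta^{1-b})$. On $x\wedge y\geq\ell$ the function $c_\psi$ is bounded and continuous. So \eqref{eq:fixed} turns into \eqref{eq:source}.

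If $A=0$, then $\sigma_\delta=0$ for small $\delta$, and \eqref{eq:statmom} gives $M_\omega(\pi)=0$. This is impossible, so $A>0$.
\end{proof}

\subsection{Excluding the source}

Put $\Phi=A\pi$ and define $\nu_t$ for $t>0$ by \eqref{eq:ss}. Then $M(t)=At^{-m}$. For $\psi\in\T\cap C^1$ we differentiate \eqref{eq:ss} and apply \eqref{eq:source} to $\psi(t^{1/\alpha}\,\cdot\,)$. Using the homogeneity of the rates and $(\gamma-1)/\alpha=m-1$, we find
\[
\frac{\dd}{\dd t}\pr\psi{\nu_t}=\pr{\G_{\nu_t}\psi}{\nu_t}+\frac{\sigma M(t)}t\,\psi(t^{1/\alpha}).
\]
The time-integrated form extends to all $\psi\in\T$ by mollification in $\log x$ and dominated convergence. The source satisfies
\[
\int_s^\infty\frac{\sigma M(t)}t\,\dd t=\frac\sigma mM(s)\le\frac{\sigma_0}mM(s).
\]
Hence Remark~\ref{R:source} applies to $(\nu_{1+t})_{t\ge0}$ and gives $A(1+t)^{-m}\le C_*(\sigma_0/m)\,t^{-m}$. Letting $t\to\infty$ we obtain $A\le C_*(\sigma_0/m)$, a bound that does not involve $\bar A$.

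We now choose $\bar A>C_*(\sigma_0/m)$. Then $A<\bar A$, hence $\sigma=0$, and \eqref{eq:ss} is a solution. For small $\ell$ we have $\Phi((0,\ell])\le\ell^aN_\ell(\Phi)\le C\ell^\alpha$. So $M_q(\Phi)$ is finite for all $q>-\alpha$.

\subsection{Behaviour at the origin}

It remains to prove \eqref{eq:origin}. Let $B=2$, so that $R$ has density $2r$, and put $U(y)=\Phi((0,y])$. We use $\psi=\min\{x/\ell,1\}^\alpha$, which is admissible by Lemma~\ref{L:power}. A direct computation gives
\[
-\F\psi(x)=\frac\alpha{\alpha+2}\,\ell^2(x\vee\ell)^{-\alpha-2}=\alpha\ell^2\int_{x\vee\ell}^\infty y^{-\alpha-3}\,\dd y .
\]
For the solution \eqref{eq:ss} the integrand in \eqref{eq:weak} is continuous in time. Taking the right derivative at $t=1$ we obtain
\[
\alpha\ell^2\int_\ell^\infty U(y)y^{-\alpha-3}\,\dd y=m\pr\psi\Phi-\int_{(0,\ell)}\psi\,\dd\Phi+\pr{\C_\Phi\psi}\Phi .
\]
By \eqref{eq:A2} the last term is $O(\ell^{b-1+\omega})=O(\ell^\rho)$. So the right-hand side tends to $mM(\Phi)$ as $\ell\to0$. For each $r>1$ it follows that
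\[
\alpha\int_\ell^{r\ell}U(y)y^{-\alpha-3}\,\dd y\sim mM(\Phi)(1-r^{-2})\ell^{-2}.
\]
Bounding $U(y)$ between $U(\ell)$ and $U(r\ell)$ and then letting $r\to1$ gives \eqref{eq:origin}. This completes the proof of Theorem~\ref{T:profile}.

\section{Long-time behaviour}\label{S:long}

\subsection{The three regimes}

Let $\nu$ be a solution with rapidly decaying initial value. In this subsection $O(\cdot)$ refers to $t\to\infty$, and its constant may depend on the solution. We introduce the scale-invariant quantity
\[
E(t)=M_\omega(t)^\theta M(t)^{1-\theta},\qquad\theta=\rho/\omega\in(0,1).
\]
We have $\omega-\alpha=-a$ and $\omega+b-1=\rho$, and $M_\rho\le E$ by H\"older's inequality. So \eqref{eq:A4} with $q=\omega$ provides a constant $\eps_0>0$ such that
\begin{equation}\label{eq:Momega}
M_\omega'\le-\beta_\omega M_{-a}\Big(1-\frac E{2\eps_0}\Big).
\end{equation}
Theorem~\ref{T:three} is a consequence of the next two lemmas, since (I), (II) and (III) exclude each other.

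\begin{lemma}\label{L:III}
Suppose that $E(s)<\eps_0$ for some $s$. Then $M_\omega$ is non-increasing on $[s,\infty)$,
\begin{equation}\label{eq:fast}
M(t)\le CM_\omega(s)(t-s)^{-\omega/\alpha}\qquad\text{for }t>s,
\end{equation}
and \textup{(III)} holds.
\end{lemma}

\begin{proof}
The function $M_\omega$ is continuous and $M$ is non-increasing. By \eqref{eq:Momega} the inequality $M_\omega(t)^\theta M(s)^{1-\theta}<\eps_0$ therefore persists for $t\ge s$, and $M_\omega'\le-\frac12\beta_\omega M_{-a}$ there. In particular
\[
\int_s^\infty M_{-a}\,\dd t\le2\beta_\omega^{-1}M_\omega(s).
\]
H\"older's inequality gives $M^{\alpha/\omega}\le M_{-a}M_\omega^{a/\omega}$. Integrating over $[s,t]$ yields $(t-s)M(t)^{\alpha/\omega}\le2\beta_\omega^{-1}M_\omega(s)^{\alpha/\omega}$, which is \eqref{eq:fast}.

Since $M_{-a}$ is integrable on $(0,\infty)$, every $M_q$ with $q\ge\omega$ is bounded by \eqref{eq:A5}. Thus $M_\omega=O(M^{1-\omega/q})$ for all $q>\omega$. For large $t$ we may apply \eqref{eq:fast} with $s=t/2$. Taking $q$ large, we see that $M=O(t^{-k})$ implies $M=O(t^{-k-\omega/(2\alpha)})$. Iterating gives (III).
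\end{proof}

\begin{lemma}
If $M_\infty=0$ and $E(t)\ge\eps_0$ for all $t$, then \textup{(II)} holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:bound} we have $M(t)\le C_*t^{-m}$. Hence \eqref{eq:small} applies at time $t$ with $\Lambda=C_*$ to all $\ell\le t^{1/\alpha}$ and gives
\[
\int_t^{2t}\nu_s((0,\ell])\,\dd s\le C\ell^\alpha t^{-m}.
\]
We sum over dyadic $\ell\le t^{1/\alpha}$ and use $x^q\le t^{q/\alpha}$ for larger sizes. The result is
\begin{equation}\label{eq:neg}
\int_t^{2t}M_q(s)\,\dd s\le C_qt^{1+q/\alpha-m}\qquad\text{for }-\alpha<q\le0 .
\end{equation}

Now let $q\ge\omega$ and $r=(1-b)/q\in(0,1)$. From \eqref{eq:A4} and $M_{q+b-1}\le M_q^{1-r}M^r$ we get $(M_q^r)'\le C_qM_{-a}M^r$. Since $1-a/\alpha-m=(1-b)/\alpha=rq/\alpha$, the bound \eqref{eq:neg} for the exponent $-a$ gives
\[
M_q(t')^r-M_q(t)^r\le C_qt^{r(q/\alpha-m)}\qquad\text{for }t\le t'\le2t .
\]
The exponent is positive. Summing over dyadic times we find $M_q=O(t^{q/\alpha-m})$. By interpolation this holds for all $q\ge0$.

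The upper bound for $M$ and $E\ge\eps_0$ imply $M_\omega(t)\ge c\,t^{\omega/\alpha-m}$. Given $q>-\alpha$, $q\ne\omega$, choose $q'\ge0$ such that $\omega$ lies strictly between $q$ and $q'$. H\"older's inequality for $M_\omega$ and the upper bound for $M_{q'}$ then give the lower bound for $M_q$.
\end{proof}

\subsection{Generic data and threshold data}

\begin{proof}[Proof of Theorem~\ref{T:which}\,\textup{(a)}]
Consider solutions with $M_\infty=0$ whose initial values converge in total variation. They all satisfy \eqref{eq:tail}. By Lemma~\ref{L:compact} a subsequence converges to a solution, which again satisfies \eqref{eq:tail} and so has $M_\infty=0$. Hence the complement of the set in (a) is closed.

To prove density, add to a given measure an atom of mass $\eps$ at the point $2L$. Then $Y(0,L)\ge\eps/2$. If $L$ is large, \eqref{eq:tail} fails at $t=0$, so every solution from this datum has $M_\infty>0$.
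\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:which}\,\textup{(b)}]
For the initial value $\lambda\mu$ the number $E(0)$ is proportional to $\lambda$. So Lemma~\ref{L:III} applies if $\lambda$ is small. Fix $L$ with $\pr{\varphi_L}\mu>0$. If $\lambda$ is large, \eqref{eq:tail} fails at $t=0$, and (I) holds. Let $\lambda_0<\lambda_1$ be one value of each kind.

By \eqref{eq:fast} all solutions from $\lambda_0\mu$ satisfy $Y(T,L)\le CT^{-\omega/\alpha}$. By Lemma~\ref{L:iterate} all solutions from $\lambda_1\mu$ satisfy $Y(T,L)\ge\eta^2>0$. Here $C$ and $\eta$ depend on $\lambda_0\mu$, $\lambda_1\mu$ and $L$, but not on $T$. As $\omega/\alpha>m$, for large $T$ we have
\[
CT^{-\omega/\alpha}<T^{-m}<\eta^2 .
\]
Fix such a $T$ and consider the $\delta$-solutions of Appendix~\ref{S:compact} that start from the restriction of $\lambda\mu$ to $I_\delta$. By Lemma~\ref{L:compact}, if $\delta$ is small, they satisfy $Y(T,L)<T^{-m}$ for $\lambda=\lambda_0$ and $Y(T,L)>T^{-m}$ for $\lambda=\lambda_1$. They depend continuously on $\lambda$, so equality holds for some intermediate value. Letting $\delta\to0$ along a subsequence we obtain a solution $\nu^T$, starting from $\lambda_T\mu$ with $\lambda_T\in[\lambda_0,\lambda_1]$, such that
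\begin{equation}\label{eq:shoot}
Y^T(T,L)=T^{-m}.
\end{equation}
Along a sequence $T\to\infty$ the $\lambda_T$ converge to some $\lambda$, and the $\nu^T$ converge to a solution $\nu$ starting from $\lambda\mu$. We show that $\nu$ satisfies neither (I) nor (III).

Assume (I). By Corollary~\ref{C:criterion} there are $s$ and $L'\ge L$ with $Y(s,L')>C_0^2(L')^{-\rho}$. The same holds for $\nu^T$ with a uniform margin. By Lemma~\ref{L:iterate} the numbers $Y^T(T,L)\ge Y^T(T,L')$ stay away from zero, which contradicts \eqref{eq:shoot}.

Assume (III). Then $E<\eps_0$ at some time, since otherwise (II) would hold. So $M_\omega$ is bounded by Lemma~\ref{L:III}, and we can fix $s$ with
\[
M_\omega(s+1)^\theta M(s)^{1-\theta}<\eps_0 .
\]
By \eqref{eq:A5} and \eqref{eq:small} the moments $M^T_{2\omega}(s+1)$ are bounded uniformly in $T$. Hence $M_\omega^T(s+1)\to M_\omega(s+1)$. Moreover, by Lemma~\ref{L:compact},
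\[
M^T(s+1)\le\int_s^{s+1}M^T\,\dd t\longrightarrow\int_s^{s+1}M\,\dd t\le M(s).
\]
Thus $E^T(s+1)<\eps_0$ for large $T$. Now \eqref{eq:fast} gives $Y^T(T,L)=O(T^{-\omega/\alpha})$, which again contradicts \eqref{eq:shoot}. By Theorem~\ref{T:three}, $\nu$ satisfies (II).
\end{proof}

\subsection{The constant kernel}

\begin{proof}[Proof of Theorem~\ref{T:which}\,\textup{(c)}]
Here we may take $a=b=0$, so that $p=1$ and $\rho=\alpha-1$. Constants may depend on $M(0)$. We first show that no mass remains at sizes $o(t)$.

Denote by a bar the average over $s\in[t/2,t]$. Integrating \eqref{eq:Y} and using the Cauchy--Schwarz inequality gives
\[
\overline{\Delta(s,L)}\le C\big(\sqrt{L/t}+L^{-\rho/2}\big).
\]
Fix $\eps,L_0>0$. For large $t$ we sum over $L=2^jL_0<\eps t$ and obtain
\[
\overline{Y(s,L_0)}-\overline{Y(s,\eps t)}\le C\big(\sqrt\eps+L_0^{-\rho/2}\big).
\]
By \eqref{eq:small} the function $s\mapsto\nu_s((0,\ell])$ is integrable for each $\ell$. Hence $\overline{Y(s,L_0)}\to M_\infty$ as $t\to\infty$. Furthermore \eqref{eq:Y} gives $Y(t,\eps t)\ge e^{-t(\eps t)^{-\alpha}}Y(s,\eps t)$ for $s\le t$, and the exponential tends to $1$. Letting first $t\to\infty$ and then $L_0\to\infty$, we arrive at
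\[
\liminf_{t\to\infty}Y(t,\eps t)\ge M_\infty-C\sqrt\eps .
\]
In the other direction, \eqref{eq:tight} reads $Y(t,L)\le Y(0,L)+Ct/L$.

Let $\mu^\tau_t$ be the image of $\nu_{\tau t}$ under $x\mapsto x/\tau$. It satisfies \eqref{eq:weak} with $\F$ replaced by $\tau^{1-\alpha}\F$. For each $t>0$ the two bounds above show that $\mu_t^\tau$ is tight in $(0,\infty)$ as $\tau\to\infty$. For $\psi\in\T$ the functions $\pr\psi{\mu^\tau_t}$ are uniformly Lipschitz in $t$. So every sequence $\tau\to\infty$ has a subsequence along which $\mu_t^\tau\to\mu_t$ for all $t>0$. The limit satisfies \eqref{eq:weak} without $\F$, has mass $M_\infty$, and obeys $\pr{\varphi_L}{\mu_t}\le Ct/L$.

We conclude with the Laplace transform, as in \cite{MP}. For $\xi>0$ let $\psi(x)=(1-e^{-\xi x})/x$. The functions $\psi(x\vee\eps)-\psi(\eps)$ belong to $\T$ and are uniformly Lipschitz. As the mass of $\mu_t$ is constant, $\psi$ itself is an admissible test function. For $F(t)=\pr\psi{\mu_t}$ we get $F'=-F^2$ and $F(0+)=M_\infty\xi$. Hence $F(1)=M_\infty\xi/(1+M_\infty\xi)$ for all $\xi>0$, which identifies $\mu_1$ as $M_\infty^{-1}xe^{-x/M_\infty}\,\dd x$.
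\end{proof}

\appendix

\section{Moment estimates}

We write $\beta_q=1-\E R^q$, which is positive for $q>0$.

\begin{lemma}\label{L:power}
Let $q\ge\omega$, $\ell>0$ and $\psi=(x\wedge\ell)^q$. For all finite $\nu\ge0$ we have
\begin{align}
\pr{\C_\nu\psi}\nu&\le C_q\ell^{q+b-1}M(\nu)N_\ell(\nu),\label{eq:A2}\\
\pr{\C_\nu\psi}\nu&\le C_qM_{-a}(\nu)\,\pr{(x\wedge\ell)^{q+b-1}}\nu ,\label{eq:A3}
\end{align}
and \eqref{eq:A3} also holds for $\ell=\infty$. Every solution satisfies \eqref{eq:weak} with this $\psi$. If $M_q(0)<\infty$, then $M_q$ is locally absolutely continuous and
\begin{gather}
M_q'\le-\beta_qM_{q-\alpha}+C_qM_{-a}M_{q+b-1},\label{eq:A4}\\
M_q(t)\le\big(M_q(0)+M(0)\big)\exp\Big(C_q\int_0^tM_{-a}\,\dd s\Big).\label{eq:A5}
\end{gather}
\end{lemma}

\begin{proof}
We have $\psi(x)\ge\psi(x+y)\,(x/(x+y))^q$, and $1-z^q\le(q\vee1)(1-z)$ for $z\in[0,1]$. Also $c_\psi(x,y)=0$ for $x\ge\ell$. With \eqref{eq:K} and $b<1$ this gives
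\[
0\le c_\psi(x,y)\le K_2(q\vee1)\,(x\wedge y)^{-a}\big((x+y)\wedge\ell\big)^{q+b-1}\mathbf 1_{\{x<\ell\}} .
\]
Since $q+b-1\ge\rho>0$, both \eqref{eq:A2} and \eqref{eq:A3} follow by distinguishing the cases $x\le y$ and $y<x$.

The functions $(\psi-\eps)_+$ lie in $\T$, and their increments are dominated by those of $\psi$. Since $|\F\psi|\le C_{q,\ell}(1+x^{-a})$, dominated convergence gives \eqref{eq:weak} for $\psi$.

Now $\F\psi\le0$ and $(x\wedge\ell)^{q+b-1}\le1+\psi$, and $M\le M(0)$ by Lemma~\ref{L:small}, whose proof uses only the assertions already shown. So \eqref{eq:A3} and Gronwall's lemma give \eqref{eq:A5} with $\pr\psi{\nu_t}$ on the left, and we let $\ell\to\infty$. Finally, $|\F\psi|\le x^{q-\alpha}\le x^{-a}+x^q$. We can therefore let $\ell\to\infty$ in \eqref{eq:weak} as well, which yields \eqref{eq:A4}.
\end{proof}

\section{Existence and compactness of solutions}\label{S:compact}

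Consider \eqref{eq:weak} with the operator $\G^\delta$ of Section~\ref{S:reg} in place of $\G$. This is an ordinary differential equation with a bounded quadratic right-hand side in the space of measures on $I_\delta$. The loss rates are bounded and the gain terms are non-negative, so non-negativity is preserved. The mass does not increase. Hence each finite measure on $I_\delta$ gives rise to a unique global solution, which depends continuously on the data in total variation. We call it a \emph{$\delta$-solution}. By \eqref{eq:compare} it satisfies \eqref{eq:J}, and therefore \eqref{eq:small}.

\begin{lemma}\label{L:compact}
Let $\nu^n$ be solutions, or $\delta_n$-solutions with $\delta_n\to0$, whose initial values converge in total variation to $\nu_0$. Then there is a solution $\nu$ starting from $\nu_0$ such that, along a subsequence,
\[
\pr\psi{\nu^n_t}\to\pr\psi{\nu_t},\qquad\int_s^tM(\nu^n_\tau)\,\dd\tau\to\int_s^tM(\nu_\tau)\,\dd\tau
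\]
for all $t\ge s\ge0$ and all bounded continuous $\psi$ that vanish near $0$. In particular, every finite measure is the initial value of a solution.
\end{lemma}

\begin{proof}
The masses are uniformly bounded, and constants may depend on this bound. By \eqref{eq:small},
\begin{equation}\label{eq:unif}
\int_0^\infty N_\ell(\nu^n_t)\,\dd t\le C\ell^\omega\qquad\text{for }\ell\le1 .
\end{equation}
Thus $\int_s^tM_{-a}(\nu^n_\tau)\,\dd\tau\le C\big(\ell^\omega+(t-s)\ell^{-a}\big)$ for all $\ell\le1$. Together with \eqref{eq:cpsi} this shows that the functions $t\mapsto\pr\psi{\nu^n_t}$ are equicontinuous for each $\psi\in\T$.

The constant in \eqref{eq:cpsi} for $\varphi_L$ does not depend on $L$, and $c_{\varphi_L}$ vanishes for $x+y\le L$. As $\F\varphi_L\le0$, every solution and every $\delta$-solution satisfies
\begin{equation}\label{eq:tight}
Y(t,L)\le Y(0,L)+CL^{b-1}\int_0^tM_{-a}\,\dd\tau .
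\end{equation}
So no mass escapes to infinity on bounded time intervals. The Arzel\`a--Ascoli theorem and a diagonal argument now give measures $\nu_t$ with the first convergence. The second follows from \eqref{eq:unif}. By Fatou's lemma $\nu$ satisfies the same bound and has locally integrable $M_{-a}$.

It remains to pass to the limit in \eqref{eq:weak} for $\psi\in\T$. The function $\F\psi$ is bounded and continuous, vanishes near $0$, and is not affected by $\chi$ when $\delta_n$ is small. In the coagulation term the cut-off $\zeta$ causes an error $O(\delta_n^{1-b})$ by \eqref{eq:cpsi}. The region $x\wedge y\le\ell$ contributes $O(\ell^\omega)$ by \eqref{eq:unif}. After a continuous cut-off of this region the integrand is bounded and continuous, so the remaining part converges.

For the last assertion, take the $\delta$-solutions that start from the restrictions of $\nu_0$ to $I_\delta$.
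\end{proof}

\begin{thebibliography}{99}
\bibitem{BLL} J.~Banasiak, W.~Lamb and Ph.~Lauren\c cot, \emph{Analytic methods for coagulation-fragmentation models}, Vols.~I, II, CRC Press, 2019.
\bibitem{BT} A.~Bhattacharya and S.~Throm, \emph{Convergence to equilibrium for a class of coagulation-fragmentation equations without detailed balance}, arXiv:2602.10059.
\bibitem{EMP} M.~Escobedo, S.~Mischler and B.~Perthame, \emph{Gelation in coagulation and fragmentation models}, Comm. Math. Phys. \textbf{231} (2002), 157--188.
\bibitem{EMR} M.~Escobedo, S.~Mischler and M.~Rodriguez Ricard, \emph{On self-similarity and stationary problem for fragmentation and coagulation models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 99--125.
\bibitem{FLN} D.~G. de Figueiredo, P.-L.~Lions and R.~D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982), 41--63.
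\bibitem{Fil} A.~F. Filippov, \emph{On the distribution of the sizes of particles which undergo splitting}, Theory Probab. Appl. \textbf{6} (1961), 275--294.
\bibitem{Haas} B.~Haas, \emph{Asymptotic behavior of solutions of the fragmentation equation with shattering: an approach via self-similar Markov processes}, Ann. Appl. Probab. \textbf{20} (2010), 382--429.
\bibitem{HW} A.~Haraux and F.~B. Weissler, \emph{Non-uniqueness for a semilinear initial value problem}, Indiana Univ. Math. J. \textbf{31} (1982), 167--189.
\bibitem{Kav} O.~Kavian, \emph{Remarks on the large time behaviour of a nonlinear diffusion equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 423--452.
\bibitem{Kra} P.~L. Krapivsky, \emph{Aggregation-fragmentation processes with broken detailed balance}, arXiv:2605.22383.
\bibitem{LauSS} Ph.~Lauren\c cot, \emph{Mass-conserving self-similar solutions to coagulation-fragmentation equations}, arXiv:1902.04829.
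\bibitem{LauStat} Ph.~Lauren\c cot, \emph{Stationary solutions to coagulation-fragmentation equations}, arXiv:1904.01868.
\bibitem{LvR} Ph.~Lauren\c cot and H.~van Roessel, \emph{Absence of gelation and self-similar behavior for a coagulation-fragmentation equation}, arXiv:1407.1596.
\bibitem{MZ} E.~D. McGrady and R.~M. Ziff, \emph{``Shattering'' transition in fragmentation}, Phys. Rev. Lett. \textbf{58} (1987), 892--895.
\bibitem{MP} G.~Menon and R.~L. Pego, \emph{Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math. \textbf{57} (2004), 1197--1232.
\bibitem{NTV} B.~Niethammer, S.~Throm and J.~J.~L. Vel\'azquez, \emph{Self-similar solutions with fat tails for Smoluchowski's coagulation equation with singular kernels}, arXiv:1411.1602.
\bibitem{VZ} R.~D. Vigil and R.~M. Ziff, \emph{On the stability of coagulation-fragmentation population balances}, J. Colloid Interface Sci. \textbf{133} (1989), 257--264.
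\end{thebibliography}

\end{document}
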